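\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ck}{{\mathcal K}_{\mathcal N}}
\newcommand{\cl}{{\mathcal L}^1}
\newcommand{\real}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spectral flow without a common domain]{SPECTRAL FLOW WITHOUT A COMMON DOMAIN, ETA INVARIANTS AND THE JLO SERIES}
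\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula of Getzler and Carey--Phillips expresses spectral flow as the integral of a one-form plus eta invariants of the endpoints. We prove it in a semifinite von Neumann algebra for paths of self-adjoint Breuer-Fredholm operators with absolutely continuous resolvent and locally trace-class velocity. The domains may vary, no summability or compactness of the resolvents is assumed, and the Gaussian may be replaced by any normalized Borel weight for which the integral converges absolutely. We then prove the JLO form of the formula, with eta terms, for two operators $D,D'$ which need be neither unitarily equivalent nor defined on the same domain. It holds when $\beta+\rho^2<1$, where $\beta$ is the abscissa of convergence of the heat traces and $\rho$ is the asymptotic gap distance between $D/s$ and $D'/s$. This range is exact.
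\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

Spectral flow measures the net amount of spectrum which crosses zero along a path of self-adjoint operators \cite{APS}. The idea of computing it by integrating a one-form goes back to Singer \cite{Si}. Getzler \cite{G} realized it with the heat kernel, and Carey and Phillips \cite{CP} developed it in a von Neumann algebra $\cn$ with a semifinite trace $\tau$. Their formula (Corollary 8.10 of \cite{CP}) is
\begin{equation}\label{GCP}
\begin{split}
\spf(\{D_t\})={}&\sqrt{\frac{\epsilon}{\pi}}\int_0^1\tau\big(\dot D_te^{-\epsilon D_t^2}\big)\,dt
+\frac12\big(\eta_\epsilon(D_1)-\eta_\epsilon(D_0)\big)\\
&+\frac12\big(\dim\ker D_1-\dim\ker D_0\big).
\end{split}
\end{equation}
Here $\eta_\epsilon(D)=\pi^{-1/2}\int_\epsilon^\infty\tau(De^{-rD^2})r^{-1/2}dr$, and dimensions are measured by $\tau$. They deduce it from a companion formula for bounded operators, and it applies to piecewise $C^1$ paths of bounded perturbations of a $\theta$-summable operator. When $D_1=u^*D_0u$ and $[D_0,u]$ is bounded, they convert it into the pairing of $u$ with the cocycle of \cite{JLO}.

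Several of these hypotheses have since been relaxed. Azamov, Carey and Sukochev \cite{ACS} treat bounded perturbations of any operator with $\tau$-compact resolvent. Wahl \cite{W} and Carey, Potapov and Sukochev \cite{CPS} allow unbounded perturbations on a common domain. In \cite{CPS} the weight is a positive $C^2$ function carried by a gap in the essential spectrum. Paths from $D$ to $uDu^*$ in nonunital spectral triples are studied in \cite{CGPRS}. Recently Alexander, Carey, Levitina and Rennie \cite{ACLR} admitted moving domains in $B(\ch)$, for Cayley transforms which are differentiable in a Schatten norm and for weights of power type.

Our purpose is to prove both the integral formula and its JLO form with no hypothesis on domains, and to test the hypotheses that remain. Let $\kappa(x)=(x-i)/(x+i)$, let $\{D_t\}_{t\in[0,1]}$ be self-adjoint operators affiliated with $\cn$, bounded or not, and put $U_t=\kappa(D_t)$.

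\begin{defn*}
The path is {\bf absolutely continuous} if $\|U_b-U_a\|\le\int_a^bv(t)\,dt$ for some integrable $v$ and all $a<b$. We then put $A_t=(2i)^{-1}U_t^*\dot U_t$. The velocity is {\bf locally trace-class} on an open interval $I$ if
\begin{equation}\label{loc}
\int_0^1\|A_t1_J(D_t)\|_1\,dt<\infty\quad\text{for every compact }J\subset I.
\end{equation}
In that case $m_t(B)=\tau(A_t(1+D_t^2)1_B(D_t))$ is a real Radon measure on $I$ for almost all $t$, and we set $\tau(\dot D_th(D_t))=\int_Ih\,dm_t$. The integral of this one-form {\bf converges absolutely} if
\begin{equation}\label{abs}
\int_0^1\!\!\int_I|h|\,d|m_t|\,dt<\infty .
\end{equation}
\end{defn*}

For a differentiable path on a common domain this is the usual one-form. Condition \eqref{loc} is automatic if $I$ contains no essential spectrum, so for operators with $\tau$-compact resolvent it holds with $I=\real$.

\begin{thm}\label{A}
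Let $\{D_t\}$ be an absolutely continuous path of self-adjoint Breuer-Fredholm operators whose velocity is locally trace-class on an open interval $I\ni0$. There is a function $\nu\in L^1_{\rm loc}(I)$, depending only on $D_0$ and $D_1$, such that
$$\spf(\{D_t\})=\int_0^1\tau\big(\dot D_th(D_t)\big)\,dt+\int_Ih(\lambda)\nu(\lambda)\,d\lambda$$
for every Borel function $h\in L^1(I)$ with $\int_I h=1$ which satisfies \eqref{abs}. The last integral then converges absolutely.
\end{thm}

The function $-\nu$ is a spectral shift function of the endpoints, normalized at $0$. For Gaussian $h$ we obtain \eqref{GCP}, with a relative eta invariant when the separate ones do not exist (Theorem \ref{eta}). Examples show that \eqref{abs} cannot be weakened to convergence of the iterated integral, and that the projection in \eqref{loc} cannot be put on both sides of $A_t$.

The JLO form involves only the endpoints. For self-adjoint $D,D'$ let
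\begin{equation}\label{ds}
d_s(D,D')=s\|(D+is)^{-1}-(D'+is)^{-1}\|=\tfrac12\|\kappa(D/s)-\kappa(D'/s)\|\le1,
\end{equation}
$$\rho=\limsup_{s\to\infty}d_s(D,D'),\qquad
\beta=\inf\{b>0:\tau(e^{-bD^2})+\tau(e^{-bD'^2})<\infty\}.$$
If $\rho<1$ and $s$ is large, the unitaries in \eqref{ds} are joined by a canonical geodesic. For $\tau$-compact resolvents its spectral flow does not depend on $s$, and we call it $\spf(D,D')$. With $V=D'-D$ put
\begin{equation}\label{ck}
c_k=\frac{k!}{\sqrt\pi}\int_{\Delta_{2k+1}}\tau\big(e^{-t_0D'^2}Ve^{-t_1D^2}Ve^{-t_2D'^2}\cdots Ve^{-t_{2k+1}D^2}\big)\,dt ,
\end{equation}
where $\Delta_n$ is the standard simplex, of volume $1/n!$. In general $V$ is only a sesquilinear form, and we read the integral as an inverse Laplace transform (Section \ref{sum}).

\begin{thm}\label{B}
If $\beta<1$ then every $c_k$ is defined, and
$$\limsup_{k\to\infty}|c_k|^{1/k}\le\frac{\rho^2}{1-\beta}.$$
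If $\beta+\rho^2<1$ then
$$\spf(D,D')=\sum_{k=0}^\infty c_k+\frac12\big(\eta_1(D')-\eta_1(D)\big)+\frac12\big(\dim\ker D'-\dim\ker D\big).$$
If in addition the non-negative spectral projections of $D$ and $D'$ differ by a $\tau$-compact operator, this number is their relative index.
\end{thm}

\begin{thm}\label{C}
Let $0\le\beta<1$, $0<\rho\le1$ and $\beta+\rho^2\ge1$. There are a self-adjoint $D$ and a unitary $u$ on a separable Hilbert space such that the pair $(D,u^*Du)$ has invariants $\beta,\rho$, the compression $PuP$ by $P=1_{[0,\infty)}(D)$ is invertible, and $\sum c_k$ diverges. For $(\beta,\rho)=(0,1)$ one can take $D$ to be $p$-summable for all $p>0$ and $[P,u]$ to be trace-class.
\end{thm}

For $D'=u^*Du$ the sum $\sum c_k$ is the JLO pairing, and Theorem 10.8 of \cite{CP} lies at the corner $\beta=\rho=0$ of our range. Lai \cite{L} studies the JLO cocycle for $\beta<1$ and bounded commutators. Jaffe \cite{J}, in the even case, allows commutators of order less than one. Both of these conditions force $\rho=0$. By contrast, a perturbation with relative bound $a<1$ has $\rho\le a$. For $-i\,d/dx$ on $[0,1]$ with the boundary conditions $f(1)=zf(0)$ and $f(1)=z'f(0)$, where $|z|=|z'|=1$, the explicit resolvents give $\rho=|z-z'|/2$. Multiplying $D$ and $D'$ by $\sqrt\epsilon$ divides $\beta$ by $\epsilon$ and leaves $\rho$ unchanged. So after rescaling, Theorem \ref{B} covers all weakly $\theta$-summable pairs with $\rho<1$.

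We use several ideas of other authors. The treatment of spectral flow as a winding number is that of \cite{BLP,W}. Averaging the measures $m_t$ is the method of Birman and Solomyak \cite{BS}, applied to affine spaces of perturbations in \cite{ACS,AS}. Doubling the space and expanding a heat operator is Getzler's argument \cite{G,CP}. For $D'=u^*Du$ the doubled operator is the spectral localizer of \cite{LS,SS}, whose link with asymptotic commutation is studied in \cite{LM}.

Section 2 fixes the definitions. Section 3 treats smooth weights of compact support, and Section 4 passes to Borel weights and proves Theorem \ref{A}. In Section 5 we identify the correction term with an eta invariant. Theorem \ref{B} is proved in Section 6, and Section 7 contains the counterexamples. The trace-norm estimate needed in Section 6 is placed in an appendix.

\section{\bf DEFINITIONS AND NOTATIONS}

We assume that $\cn\subseteq B(\ch)$ has separable predual and that $\tau$ is faithful, normal and semifinite. We write $\cl$ for the ideal of $a\in\cn$ with $\|a\|_1=\tau(|a|)<\infty$, and $\ck$ for its norm closure. See \cite{FK} for the trace inequalities that we use. For projections $e,f$ and for $a\in\cn$ one has
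\begin{gather}
e\wedge f=0\ \Longrightarrow\ \tau(e)\le\tau(1-f),\label{meet}\\
\|a\|_1=\sup\{|\tau(ba)|:b\in\cl,\ \|b\|\le1\}.\label{dual}
\end{gather}

\subsection{\bf Extended Operators}

Every unitary $U\in\cn$ is the Cayley transform of a self-adjoint operator $D$ on $e\ch=\ker(U-1)^\perp$. As in \cite{ACLR} we allow $e\ne1$. We regard $D$ as equal to $\infty$ on $(1-e)\ch$ and call it an {\bf extended operator}. Sections 2--5 apply to extended operators. A function with a common limit at $\pm\infty$ is given that value at $\infty$. For $B\in\cn_{sa}$ we let $D+B$ mean $D+eBe$ on $e\ch$. Then
\begin{equation}\label{res}
(D+B+iy)^{-1}=(D+iy)^{-1}\big(1+B(D+iy)^{-1}\big)^{-1},\qquad y>\|B\|.
\end{equation}

A path is {\bf continuous} if $\kappa(D_t)$ is norm continuous. The same is then true of $f(D_t)$ for all $f\in C(\real\cup\{\infty\})$. We call $\lambda\in\real$ a {\bf Fredholm point} of the path if each $D_t$ has a spectral projection of finite trace for some neighbourhood of $\lambda$. This means that each $D_t-\lambda$ is Breuer-Fredholm.

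\begin{lemma}\label{unif}
The Fredholm points of a continuous path form an open set, and $\sup_t\tau(1_J(D_t))<\infty$ for every compact subset $J$ of it. The same holds for any compact parameter space.
\end{lemma}

\begin{proof}[\bf Proof]
Fix a Fredholm point $\lambda$ and a parameter $t_0$. Choose $f\in C_c(\real)$, equal to $1$ on a neighbourhood $J$ of $\lambda$, such that $e=1_{\supp f}(D_{t_0})$ has finite trace. If $\|f(D_t)-f(D_{t_0})\|<1$ then $1_J(D_t)\wedge(1-e)=0$, so $\tau(1_J(D_t))\le\tau(e)$. Now use compactness in $t$ and then in $\lambda$.
\end{proof}

\subsection{\bf Spectral Flow}

If $W,W'\in1+\cl$ are within $1/4$ of $1$ in operator norm, then $\tau(\log WW')=\tau(\log W)+\tau(\log W')$. This follows by differentiating along the segments from $1$, as in \cite{HS}. Hence for a norm continuous path of unitaries $W_t\in1+\cl$ the number
$$\wind(W)=\frac1{2\pi i}\sum_j\tau\big(\log W_{t_{j-1}}^*W_{t_j}\big)$$
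is the same for all sufficiently fine partitions. It is invariant under norm continuous homotopies with fixed ends. For self-adjoint $B\in\cl$ the path $W_0e^{2\pi itB}$ has winding number $\tau(B)$.

\begin{defn}\label{sf}
Let $\lambda$ lie in a compact interval of Fredholm points. Let $\chi$ be a continuous real function which is $0$ to the left of this interval and $1$ to the right. The {\bf spectral flow} through $\lambda$ is
$$\spf_\lambda=\wind\big(e^{2\pi i\chi(D_t)}\big)+\tau\big((1_{[\lambda,\infty)}-\chi)(D_1)\big)-\tau\big((1_{[\lambda,\infty)}-\chi)(D_0)\big).$$
We write $\spf=\spf_0$, and $\spf[D_0,D_1]$ for the flow along a straight segment.
\end{defn}

Linear interpolation between two choices of $\chi$ shows that the choice is immaterial. This is the definition of \cite[Section 4]{W} with the endpoint terms written out. It is shown there to agree with the definition of \cite{Ph}, which is used in \cite{CP}, whenever $D_t(1+D_t^2)^{-1/2}$ is norm continuous. We need four properties.

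\begin{itemize}
\item[(S1)] Spectral flow is homotopy invariant, is additive for concatenations and direct sums, and vanishes on paths of invertible operators.
\item[(S2)] If $\tau(1)<\infty$, a norm continuous path in $\cn_{sa}$ has spectral flow $\tau(1_{[0,\infty)}(D_1))-\tau(1_{[0,\infty)}(D_0))$.
\item[(S3)] $\spf(\{-D_t\})=-\spf(\{D_t\})+\dim\ker D_1-\dim\ker D_0$.
\item[(S4)] If $P,P'$ are projections with $P-P'\in\ck$, then $\spf[2P-1,2P'-1]$ is the {\bf relative index} $\ind(PP':P'\ch\to P\ch)$.
\end{itemize}

Property (S1) follows from the definition and Lemma \ref{unif}. For (S2) use the homotopy $e^{2\pi ir\chi(D_t)}$, and for (S3) replace $\chi(x)$ by $1-\chi(-x)$. Property (S4) is the agreement with \cite{Ph}.

\subsection{\bf One-forms}\label{forms}

Let the path be absolutely continuous. Since the predual is separable, Lebesgue's theorem shows that for almost every $t$ the difference quotients of $U_t$ are bounded and converge ultraweakly. Their limit is $\dot U_t$, and $\|\dot U_t\|\le v(t)$. The product rule holds at these points, so $A_t$ is self-adjoint. Separability also ensures that the functions of $t$ which we integrate are measurable. By Lemma \ref{unif}, condition \eqref{loc} holds on every open interval of Fredholm points.

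Suppose that the $D_t$ have a common domain and are $C^1$ in the graph norm. The resolvent identity gives
$$A_t=(D_t-i)^{-1}\dot D_t(D_t+i)^{-1},\qquad m_t(B)=\tau\big(\dot D_t1_B(D_t)\big).$$
If $h$ is continuous and has no zeros in $I$, the single condition $\int_0^1\|\dot D_th(D_t)\|_1dt<\infty$ then implies both \eqref{loc} and \eqref{abs}.

\section{\bf SPECTRAL FLOW FORMULAE, SMOOTH WEIGHTS}

In this section and the next the path is absolutely continuous and satisfies \eqref{loc} on $I$. We write $\mu=\int_0^1m_t\,dt$, a real Radon measure on $I$.

\begin{lemma}\label{chain}
Let $J\subset I$ be a compact interval and let $f$ be a smooth function supported in its interior. There are operators $Z_t\in\cl$ and a constant $C(f,J)$ such that:
\begin{enumerate}
\item $\|Z_t\|_1\le C(f,J)\|A_t1_J(D_t)\|_1$;
\item $f(D_b)-f(D_a)\in\cl$, and $\tau\big(B(f(D_b)-f(D_a))\big)=\int_a^b\tau(BZ_t)\,dt$ for all $B\in\cn$;
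\item $\tau(g(D_t)Z_t)=\int gf'\,dm_t$ for all bounded Borel $g$ on $\real\cup\{\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
For a smooth function $p(z)=\sum p_nz^n$ on the circle put $|p|_*=\sum|np_n|$ and $p'(z)=\sum np_nz^{n-1}$. Define $\delta_tp:\cn\to\cn$, linearly in $p$, by
$$\delta_tz^n(X)=\sum_{j=0}^{n-1}U_t^jXU_t^{n-1-j},\qquad
\delta_tz^{-n}(X)=-U_t^{-n}\,\delta_tz^n(X)\,U_t^{-n}\qquad(n\ge0).$$
This map is bounded by $|p|_*$ in both operator norm and trace norm. It commutes with left and right multiplication by functions of $U_t$, and it obeys the Leibniz rule in $p$. We also have $\|p(U_b)-p(U_a)\|\le|p|_*\|U_b-U_a\|$. Termwise differentiation shows that $p(U_t)$ has ultraweak derivative $\delta_tp(\dot U_t)$ almost everywhere.

Now let $f=p\circ\kappa$. Choose a smooth $r$, equal to $1$ near $\supp p$, with $r\circ\kappa$ supported in $J$. Since $p=pr$,
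$$Z_t:=\delta_tp(\dot U_t)=\delta_tp\big(\dot U_tr(U_t)\big)+\delta_tr\big(p(U_t)\dot U_t\big).$$
As $\dot U_t=2iU_tA_t$ and $A_t=A_t^*$, this gives (1) with
\begin{equation}\label{const}
C(f,J)=2|p|_*\|r\|_\infty+2|r|_*\|p\|_\infty .
\end{equation}
For $B\in\cl$ the identity in (2) is the fundamental theorem of calculus. By \eqref{dual} it implies $\|f(D_b)-f(D_a)\|_1\le\int_a^b\|Z_t\|_1dt$. It extends to $B\in\cn$ by dominated convergence, applied to $Be_n$ with projections $e_n\uparrow1$ of finite trace.

Finally, cyclicity of the trace and $r'p=0$ give
$$\tau(g(D_t)Z_t)=2i\,\tau\big(A_tU_tp'(U_t)g(D_t)\big).$$
This is (3), because $2i\kappa(x)p'(\kappa(x))=(1+x^2)f'(x)$.
\end{proof}

\begin{prop}\label{smooth}
For $f\in C_c^\infty(I)$ we have
\begin{equation}\label{krein}
\tau\big(f(D_1)-f(D_0)\big)=\int f'\,d\mu .
\end{equation}
On every open interval of Fredholm points in $I$ we have $d\mu=\spf_\lambda\,d\lambda$.
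\end{prop}

\begin{proof}[\bf Proof]
The first statement is the lemma with $B=1$ and $g=1$.

For the second, let $\phi$ be a real test function on the interval with $\int\phi=1$. Put $\chi(x)=\int_{-\infty}^x\phi$ and $W_t=e^{2\pi i\chi(D_t)}$, and apply the lemma to $f=e^{2\pi i\chi}-1$. If $\|W_t-W_a\|\le\delta\le1/4$ on $[a,b]$, then
\begin{align*}
\tau(\log W_a^*W_b)&=\tau\big(W_a^*(W_b-W_a)\big)+O\big(\delta\|W_b-W_a\|_1\big)\\
&=\int_a^b\tau(W_t^*Z_t)\,dt+O\Big(\delta\int_a^b\|Z_t\|_1dt\Big).
\end{align*}
Sum over a partition and let $\delta\to0$. By part (3) of the lemma, $\wind(W)=\int\phi\,d\mu$.

The same $\chi$ serves in Definition \ref{sf} for all $\lambda\in\supp\phi$. Since
$$\int\phi(\lambda)\big(1_{[\lambda,\infty)}(x)-\chi(x)\big)\,d\lambda=0,$$
the endpoint terms average to zero, and $\int\phi(\lambda)\spf_\lambda d\lambda=\int\phi\,d\mu$. Such functions $\phi$ span all test functions on the interval.
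\end{proof}

\section{\bf SPECTRAL FLOW FORMULAE, BOREL WEIGHTS}

It remains to control $\mu$ on the essential spectrum. We use Krein's theorem in the following semifinite form \cite{ADS}. If $B_0,B_1\in\cn_{sa}$ and $B_1-B_0\in\cl$, there is a compactly supported $\xi\in L^1(\real)$ with $\tau(f(B_1)-f(B_0))=\int f'\xi\,d\lambda$ for all smooth $f$.

\begin{prop}\label{ac}
The measure $\mu$ is absolutely continuous on $I$.
\end{prop}

\begin{proof}[\bf Proof]
Let $[a,a+7\delta]\subset I$ and $b\in(a+6\delta,a+7\delta)$. Choose a real $\psi\in C_c^\infty(I)$ with
$$\psi(x)=x-a\ \text{ on }[a+\delta,a+2\delta],\qquad\psi(x)=b-x\ \text{ on }[b-2\delta,b-\delta],$$
and which takes values in $(\delta,2\delta)$ nowhere else. By Lemma \ref{chain}, Krein's theorem applies to $B_j=\psi(D_j)$. For smooth $f$ with $f(0)=0$ we compare it with \eqref{krein} for $f\circ\psi$ and obtain
$$\int f'(\psi)\psi'\,d\mu=\int f'\xi\,d\lambda .$$
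Let $f'$ range over $C_c^\infty((\delta,2\delta))$. It follows that $\mu(a+S)-\mu(b-S)=\int_S\xi$ for all Borel sets $S\subset(\delta,2\delta)$.

If $S$ is a null set, then $\mu(a+S)=\mu(b-S)$ for every admissible $b$. But $\int|\mu|(b-S)\,db=0$ by Fubini's theorem, so $\mu(a+S)=0$. The intervals $(a+\delta,a+2\delta)$ cover $I$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Define $\nu=\spf(\{D_t\})-d\mu/d\lambda$. For $\lambda$ in the largest interval of Fredholm points about $0$ in $I$, let
$$n_j(\lambda)=\tau\big((1_{[0,\infty)}-1_{[\lambda,\infty)})(D_j)\big),\qquad j=0,1.$$
Definition \ref{sf} gives $\spf_0-\spf_\lambda=n_1(\lambda)-n_0(\lambda)$. By Proposition \ref{smooth}, $\nu=n_1-n_0$ on this interval, and
\begin{equation}\label{nu}
\tau\big(f(D_1)-f(D_0)\big)=-\int_If'\nu\,d\lambda,\qquad f\in C_c^\infty(I).
\end{equation}
Equation \eqref{nu} determines $\nu$ up to a constant, and the values near $0$ fix the constant. Thus $\nu$ depends only on the endpoints.

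If \eqref{abs} holds then $h\in L^1(|\mu|)$, and so $h\nu\in L^1(I)$. Approximating $h$ by simple functions of compact support, we get
$$\int_0^1\!\!\int_Ih\,dm_t\,dt=\int_Ih\,d\mu=\spf(\{D_t\})-\int_Ih\nu\,d\lambda,$$
as required.
\end{proof}

\begin{rems*}
Suppose that $I$ consists of Fredholm points and that $hn_0,hn_1\in L^1(I)$. Let $\Psi(x)=\int_{-\infty}^xh$. By Fubini's theorem the correction term is the difference of the two numbers $\tau((1_{[0,\infty)}-\Psi)(D_j))$. With $I=(-1,1)$ this recovers Theorem 5.7 of \cite{CP} for paths of contractions. For a $p$-summable module with $p>1$, Theorem \ref{A} also allows the exponent $p/2$ of Theorem 9.3 of \cite{CP} with arbitrary endpoints.
\end{rems*}

\begin{cor}\label{small}
Let $B\in\cn_{sa}$, and suppose that $\tau(1_{(-a,a)}(D+tB))\le\delta$ for $0\le t\le1$. Then $|\spf[D,D+B]|\le\delta\big(1+\|B\|/(2a)\big)$.
\end{cor}

\begin{proof}[\bf Proof]
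Take $I=(-a,a)$ and $h=1/(2a)$. Then $|m_t|(I)\le\delta\|B\|$ and $|\nu|\le\delta$.
\end{proof}

\section{\bf ETA INVARIANTS}

Let $\Phi(x)=\pi^{-1/2}\int_{-\infty}^xe^{-y^2}dy$. If $\tau(e^{-D^2})<\infty$, Fubini's theorem and the substitution $y=|x|\sqrt r$ show that $\eta_1(D)$ converges absolutely and that
\begin{equation}\label{gamma}
\gamma(D):=\tfrac12\eta_1(D)+\tfrac12\dim\ker D=\tau\big((1_{[0,\infty)}-\Phi)(D)\big).
\end{equation}
In particular $|\gamma(D)|\le\tau(e^{-D^2})$. The case of general $\epsilon$ follows by scaling. In the absence of summability we use the improper integral
$$\eta_\epsilon(D_1,D_0)=\frac1{\sqrt\pi}\int_\epsilon^\infty\tau\big(D_1e^{-rD_1^2}-D_0e^{-rD_0^2}\big)r^{-1/2}dr .$$

\begin{thm}\label{eta}
Let $\{D_t\}$ be an absolutely continuous path of self-adjoint Breuer-Fredholm operators, and let $\epsilon>0$. Assume one of the following:
\begin{itemize}
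\item[(a)] $\int_0^1\|A_te^{-\epsilon D_t^2}\|_1dt<\infty$;
\item[(b)] all the resolvents are $\tau$-compact, and $\tau(e^{-\epsilon D_j^2})<\infty$ for $j=0,1$.
\end{itemize}
If the integral in \eqref{GCP} converges absolutely, then $\eta_\epsilon(D_1,D_0)$ exists and \eqref{GCP} holds with it in place of $\eta_\epsilon(D_1)-\eta_\epsilon(D_0)$. In case {\rm(b)}, \eqref{GCP} holds as written.
\end{thm}

\begin{proof}[\bf Proof]
Theorem \ref{A} applies with $I=\real$, and $e^{-\epsilon\lambda^2}\nu$ is integrable. We first extend \eqref{nu} to $f_r(x)=xe^{-rx^2}$ for $r>\epsilon$. In case (b) we have $\nu=n_1-n_0$ and $|n_j(\lambda)|\le Ce^{\epsilon\lambda^2}$, so this is an integration by parts.

In case (a) take $\theta\in C_c^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\theta(x-n)=1$. Apply Lemma \ref{chain} to $\theta(x-n)f_r(x)$ and $J=[n-2,n+2]$, using translates of one cut-off function. Since $|p|_*$ is bounded by a multiple of the $C^2$ norm of $p$, the constant \eqref{const} is at most a polynomial in $|n|$ times $e^{-r(|n|-1)^2}$. On the other hand,
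$$\|A_t1_J(D_t)\|_1\le e^{\epsilon(|n|+2)^2}\|A_te^{-\epsilon D_t^2}\|_1 .$$
So the series for $f_r(D_1)-f_r(D_0)$ converges in trace norm, and we may sum \eqref{nu} over $n$.

Now put $\omega(r)=\sqrt{r/\pi}\int e^{-r\lambda^2}\nu(\lambda)\,d\lambda$, which is continuous on $[\epsilon,\infty)$. Since $2\partial_r(\sqrt r\,e^{-r\lambda^2})=r^{-1/2}f_r'(\lambda)$, we have
$$\omega'(r)=-\frac1{2\sqrt{\pi r}}\,\tau\big(f_r(D_1)-f_r(D_0)\big),\qquad r>\epsilon.$$
Near $0$ we have $\nu=n_1-n_0$. Hence $\nu(0-)=0$ and $\nu(0+)=\dim\ker D_1-\dim\ker D_0$, and $\omega(r)\to\frac12\nu(0+)$ as $r\to\infty$. The correction term $\omega(\epsilon)$ of Theorem \ref{A} is therefore $\frac12\eta_\epsilon(D_1,D_0)+\frac12\nu(0+)$.
\end{proof}

For example, \eqref{GCP} holds for every absolutely continuous path along which $\tau((1+D_t^2)e^{-\epsilon D_t^2})$ is bounded.

\section{\bf SPECTRAL FLOW AND THE JLO SERIES}

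In this section $D$ and $D'$ are ordinary self-adjoint operators with resolvents in $\ck$. The proof of Theorem \ref{B} has three steps.

\subsection{The doubled space}

We work in $M_2(\cn)$ and denote its trace again by $\tau$. Let
$$q=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
L_s=L_s(D,D')=\begin{pmatrix}D&0\\0&-D'\end{pmatrix}+sq,\qquad s\ge0 .$$

\begin{lemma}\label{gap}
For $s>0$ and $\zeta\in\dom L_s$ we have
$$\|L_s\zeta\|^2\ge\big(1-d_s(D,D')\big)s^2\|\zeta\|^2.$$
This remains true when $D'$ is an extended operator.
\end{lemma}

\begin{proof}[\bf Proof]
Let $D'$ act on $e\ch$, and let $\zeta=(\zeta_1,\zeta_2)$. Put $\zeta_3=D'\zeta_2+s(1-e)\zeta_1$, so that $L_s\zeta=(D\zeta_1+s\zeta_2,\,s\zeta_1-\zeta_3)$. Put $x=(D+is)\zeta_1$ and $y=\zeta_3-is\zeta_2$. Then $\zeta_2=(D'-is)^{-1}y$, and
\begin{equation}\label{green}
\ip{D\zeta_1}{\zeta_2}-\ip{\zeta_1}{\zeta_3}=\ip{x}{\zeta_2}-\ip{\zeta_1}{y}
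=\big\langle\big((D'+is)^{-1}-(D+is)^{-1}\big)x,y\big\rangle .
\end{equation}
Expanding the square gives
\begin{align*}
\|L_s\zeta\|^2&=\|x\|^2+\|y\|^2+2s\re\big(\ip{D\zeta_1}{\zeta_2}-\ip{\zeta_1}{\zeta_3}\big)\\
&\ge(1-d_s)(\|x\|^2+\|y\|^2).
\end{align*}
Finally, $\|x\|^2+\|y\|^2\ge s^2\|\zeta\|^2$.
\end{proof}

Call a continuous path of extended operators from $D$ to $D'$ {\bf $s$-short} if its resolvents lie in $\ck$ and $d_s(D,D_t)<1$ for all $t$. If $d_s(D,D')<1$, then $\kappa(D'/s)=\kappa(D/s)e^{iB}$ with $B=B^*\in\ck$ and $\|B\|<\pi$. The geodesic $\kappa(D_t/s)=\kappa(D/s)e^{itB}$ is then $s$-short. If $D'=D+V$ with $\|V\zeta\|\le a\|D\zeta\|+C\|\zeta\|$ and $a<1$, then $d_s(D,D+tV)\le a+C/s$. In that case the straight segment is $s$-short for large $s$.

\begin{prop}\label{short}
Every $s$-short path has spectral flow
\begin{equation}\label{sfL}
\spf[L_0,L_s]+\dim\ker D'.
\end{equation}
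If $\rho<1$, this number is the same for all large $s$. We denote it by $\spf(D,D')$.
\end{prop}

\begin{proof}[\bf Proof]
By \eqref{res}, the family $L_r(D,D_t)$ is continuous on $[0,s]\times[0,1]$ and has $\tau$-compact resolvents. We compute the flow along the sides of this rectangle.

The side $r=s$ contributes nothing, by Lemma \ref{gap}. By (S3), the side $r=0$ contributes $-\spf(\{D_t\})+\dim\ker D'-\dim\ker D$.

On the side $t=0$ the operator has square $D^2+r^2$ and anticommutes with the unitary $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $E=1_{[-1,1]}(D)$. Only the part in $E\oplus E$ contributes. There the non-negative spectral projection has trace $\tau(E)$ for $r>0$, and trace $\tau(E)+\dim\ker D$ for $r=0$. By (S2) the flow is $-\dim\ker D$.

Homotopy invariance now gives \eqref{sfL}. The last assertion follows from Lemma \ref{gap}.
\end{proof}

\subsection{Comparison with the relative index}

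\begin{prop}\label{index}
Let $P=1_{[0,\infty)}(D)$ and $P'=1_{[0,\infty)}(D')$. If $\rho<1$ and $P-P'\in\ck$, then $\spf(D,D')=\ind(PP':P'\ch\to P\ch)$.
\end{prop}

\begin{proof}[\bf Proof]
By Lemma \ref{gap} there are $c\in(0,1/4]$ and $C$ such that $L_\sigma^2\ge c\sigma^2-C$ for all $\sigma\ge0$. Put $F=2P-1$, $F'=2P'-1$ and $K=F-F'$. For $R>0$ let
$$E=1_{[-R,R]}(D'),\qquad F_0=F'+EKE=(1-E)F'+EFE .$$

Fix $\delta>0$. Write $K=K_1+K_2$ with $\|K_1\|\le c/4$ and $K_2\in\cl$. Choose $R$ so that $\|K_2-EK_2E\|_1\le c\delta/2$, and let $e$ be the spectral projection of $|K_2-EK_2E|$ for $[0,c/2]$. Then
\begin{equation}\label{e}
\tau(1-e)\le\delta,\qquad\|(F-F_0)e\|\le c .
\end{equation}
Below, the constants in $O(\delta)$ depend only on $c$.

Let $\Theta=F\oplus(-F_0)$, a contraction. For a unit vector $\zeta\in\dom L_0$ with $\zeta_2\in e\ch$ we have
\begin{gather*}
\|\Theta\zeta\|^2\ge(1-c)^2\ge c,\qquad\re\ip{L_0\zeta}{\Theta\zeta}\ge-R,\\
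2\re\ip{q\zeta}{\Theta\zeta}=2\re\ip{\zeta_1}{(F-F_0)\zeta_2}\ge-c .
\end{gather*}
So if $\sigma,r\ge0$ and $s=\sigma+r$ is large,
$$\|(L_\sigma+r\Theta)\zeta\|^2\ge c(\sigma^2-\sigma r+r^2)-C-2Rr\ge\frac{cs^2}4-C-2Rs\ge\frac{cs^2}9 .$$
By \eqref{meet}, the spectral projection of $L_\sigma+r\Theta$ for $(-s\sqrt c/3,\,s\sqrt c/3)$ has trace at most $\delta$. Corollary \ref{small} gives $\spf[L_s,L_0+s\Theta]=O(\delta)$. Taking $r=s$ also gives $\dim\ker(D'+sF_0)\le\delta$.

Splitting off $1_{[-1,1]}(D)$ and using (S2), we see that $\spf[D,D+sF]=0$. Hence \eqref{sfL}, (S1) and (S3) yield
$$\spf(D,D')=\spf[L_0,L_0+s\Theta]+\dim\ker D'+O(\delta)=-\spf[D',D'+sF_0]+O(\delta).$$

Put $F_1=F_0+ED'/s$. The segments $[D',D'+sF_0]$ and $[F',F_1]$ commute with $E$ and are invertible on $(1-E)\ch$. On $E\ch$ their corresponding endpoints have the same non-negative spectral projections. By (S2) they have the same flow.

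For $s\ge4R$, \eqref{e} gives $\|(F-F_1)e\|\le1/2$. Along $[F_1,F]$ the spectral projection for $(-1/2,1/2)$ therefore has trace at most $\delta$, and $\spf[F_1,F]=O(\delta)$. The triangle with vertices $F',F_1,F$ lies in $F+\ck$, so
$$\spf(D,D')=-\spf[F',F_1]+O(\delta)=\spf[F,F']+O(\delta).$$
Let $\delta\to0$ and apply (S4).
\end{proof}

\subsection{Summing the series}\label{sum}

Assume that $\beta<1$, and let $H=L_0^2=D^2\oplus D'^2$. On $\dom L_0$ consider the form
$$\ip{X\zeta}{\zeta}=-2\re\ip{L_0\zeta}{q\zeta}=2\re\big(\ip{\zeta_1}{D'\zeta_2}-\ip{D\zeta_1}{\zeta_2}\big).$$
If $V$ is bounded, this is $\left(\begin{smallmatrix}0&V\\V&0\end{smallmatrix}\right)$. Expanding $\|L_s\zeta\|^2$ and using \eqref{green}, we find
\begin{equation}\label{X}
L_s^2=H-sX+s^2,\qquad r\big\|(H+r^2)^{-1/2}X(H+r^2)^{-1/2}\big\|=d_r(D,D').
\end{equation}
Appendix A therefore provides operators $T_n\in\cl$ with $e^{-L_s^2}=e^{-s^2}\sum s^nT_n$. The series converges in trace norm, uniformly for bounded $s$. We define
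$$c_k=\frac{k!}{2\sqrt\pi}\,\tau(qT_{2k+1}).$$

Let $\Gamma=1\oplus(-1)$. Conjugation by $\Gamma$ changes the sign of $X$, so $T_n$ is diagonal for even $n$ and off-diagonal for odd $n$. Also $s\,\tau([\Gamma,q]e^{-L_s^2})=\tau([\Gamma,L_s]e^{-L_s^2})=0$, as one sees by compressing to bounded spectral intervals of $L_s$. Thus the two off-diagonal corners of $T_n$ have the same trace. By Lemma \ref{duh}, our definition agrees with \eqref{ck} when $V$ is bounded.

Termwise integration gives
\begin{equation}\label{borel}
g(S):=\frac1{\sqrt\pi}\int_0^S\tau\big(qe^{-L_s^2}\big)\,ds=\sum_{k=0}^\infty c_k\int_0^{S^2}\frac{x^ke^{-x}}{k!}\,dx .
\end{equation}
The last integrals lie in $[0,1]$, decrease with $k$, and tend to $1$ as $S\to\infty$. By Abel's test,
\begin{equation}\label{abel}
\lim_{S\to\infty}g(S)=\sum_k c_k\quad\text{whenever the series converges.}
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{B}]
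Let $\beta<b<1$. Apply Proposition \ref{est} with $n=2k+1$ and $r^2=r_k^2=(k+\frac12)/(1-b)$. By Stirling's formula $k!\,e^{k+1/2}(k+\frac12)^{-k-1/2}$ is bounded, so
$$|c_k|\le C\,\tau(e^{-bH})\Big(\frac{d_{r_k}(D,D')}{\sqrt{1-b}}\Big)^{2k+1}.$$
Letting $k\to\infty$ and then $b\downarrow\beta$ proves the first assertion.

Now let $\beta+\rho^2<1$, so that $\sum c_k$ converges absolutely. The trace of $e^{-L_s^2}$ is locally bounded in $s$. Theorem \ref{eta} therefore gives
$$\spf[L_0,L_S]=g(S)+\gamma(L_S)-\gamma(L_0).$$
Since $\gamma(L_0)=\gamma(D)-\gamma(D')+\dim\ker D'$, Proposition \ref{short} shows that
$$\spf(D,D')=g(S)+\gamma(L_S)+\gamma(D')-\gamma(D)$$
for large $S$. By \eqref{abel}, it remains to prove that $\gamma(L_S)\to0$.

Choose $b>\beta$ and $\rho_1>\rho$ with $b+\rho_1^2<1$, and put $r=\rho_1S/(1-b)$. For large $S$, \eqref{X} gives $SX\le(1-b)(H+r^2)$. Hence, as forms,
$$L_S^2\ge bH+aS^2,\qquad a=1-\frac{\rho_1^2}{1-b}>0 .$$
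Comparing spectral projections by \eqref{meet}, we obtain
$$|\gamma(L_S)|\le\tau(e^{-L_S^2})\le e^{-aS^2}\tau(e^{-bH})\longrightarrow0 .$$
The assertion about the relative index is Proposition \ref{index}.
\end{proof}

\begin{cor}
Let $u\in\cn$ be a unitary with $[P,u]\in\ck$, and suppose that
$$\beta+\limsup_{s\to\infty}s^2\big\|[(D+is)^{-1},u]\big\|^2<1.$$
Then the JLO series of the pair $(D,u^*Du)$ converges absolutely to $\ind(Pu^*P)$.
\end{cor}

\begin{proof}[\bf Proof]
The endpoint terms in Theorem \ref{B} cancel, and $P'=u^*Pu$.
\end{proof}

\section{\bf SHARPNESS OF THE HYPOTHESES}

All the examples are in $B(\ch)$ with its usual trace, and $\epsilon=1$.

\subsection{The integral formula}

\begin{example}
{\it Iterated convergence cannot replace \eqref{abs}.} Let $\{\psi_n\}$ be a smooth, locally finite partition of unity on $(0,1]$, with each $\psi_n$ unimodal and zero near $0$. Put $\Psi=1-\Phi$. Choose integers $M_n\ge2/\Psi(2^n)$, and then $b_n\ge M_n+n$ with $\Psi(b_n)\le1/M_n$. Let $D_t$ be diagonal, with an eigenvalue $\lambda_n(t)$ of multiplicity $M_n$ given by
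$$\Psi(\lambda_n(t))=\Psi(b_n)+\psi_n(t)/M_n .$$
Then $\lambda_n(t)\ge2^n$, and the smooth curve $\kappa(\lambda_n(t))$ has length $O(2^{-n})$. So the path is absolutely continuous and has no spectral flow. For each $t$ we have $\lambda_n(t)=b_n$ for all but finitely many $n$, so every $D_t$ is $\theta$-summable. For $t>0$,
$$\tau(\dot D_te^{-D_t^2})=-\sqrt\pi\sum_n\psi_n'(t)=0.$$
But $\gamma(D_1)-\gamma(D_0)=1$ by \eqref{gamma}, so \eqref{GCP} fails.
\end{example}

\begin{example}
{\it A two-sided condition cannot replace \eqref{loc}.} On $\ell^2(\mathbb Z)$ let $D$ be diagonal with entries $\lambda_j=\min(j,1)-\frac12$. Move linearly to the operator with entries $\lambda_{j+1}$. The spectral flow is $1$, while the integral in \eqref{GCP} is $\Phi(1/2)$.

Return to $D$ by conjugating with $e^{itB}$, where $B$ is bounded and self-adjoint and $e^{iB}$ is a shift. This second path has smooth Cayley transform and consists of invertible operators. Its velocity is the form $\pm i[D_t-\frac12,B]$. Since $(D_t-\frac12)e^{-D_t^2/2}$ is trace-class, the operator $e^{-D_t^2/2}\dot D_te^{-D_t^2/2}$ has constant finite trace norm and trace zero. We have thus a loop of Fredholm operators with $\oint\|e^{-D_t^2/2}\dot D_te^{-D_t^2/2}\|_1dt<\infty$, whose spectral flow $1$ differs from the integral $\Phi(1/2)$.
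\end{example}

\subsection{The JLO series}

Let $G=\Phi-\frac12$, an odd increasing function with limits $\pm\frac12$.

\begin{lemma}\label{hump}
Let $0\le b<1$. For each $n\ge1$ let $\Lambda_n,\Lambda_n'$ be unitarily equivalent Hermitian $4\times4$ matrices. Suppose that the least modulus $l_n$ of their eigenvalues lies in $(\sqrt b,1]$ and tends to $1$. Suppose also that for some $\sigma_n>0$,
\begin{equation}\label{big}
\liminf_{a\to\infty}e^{ba^2}\big|\tr G\big(aL_{\sigma_n}(\Lambda_n,\Lambda_n')\big)\big|\ge1 .
\end{equation}
Then, after interchanging $\Lambda_n$ and $\Lambda_n'$ for some $n$, there are $a_n\ge2^n$ such that
$$D=\bigoplus_n a_n\Lambda_n\otimes1_{M_n},\qquad D'=\bigoplus_n a_n\Lambda_n'\otimes1_{M_n},\qquad M_n=\lceil e^{ba_n^2}\rceil,$$
have $\beta=b$ and a divergent series $\sum c_k$.
\end{lemma}

\begin{proof}[\bf Proof]
The assumptions on $l_n$ give $\beta=b$ for any choice of $a_n\ge2^n$. We integrate \eqref{borel} block by block. Since $\tr G(L_0)=0$ in each block,
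$$g=\sum_n g_n,\qquad g_n(S)=M_n\tr G\big(a_nL_{S/a_n}(\Lambda_n,\Lambda_n')\big).$$
For fixed $a_n$ we have $g_n(S)\to0$ as $S\to\infty$, because four eigenvalues tend to $+\infty$ and four to $-\infty$. For fixed $S$ and large $a_n$ we have $|g_n(S)|\le8M_nSe^{-(a_nl_n-S)^2}$, which tends to $0$ as $a_n\to\infty$.

We may therefore choose the $a_n$ inductively so that $S_n=a_n\sigma_n\ge n$ and
$$|g_n(S_n)|\ge\tfrac34,\qquad\sum_{j<n}|g_j(S_n)|\le\tfrac14,\qquad|g_n(S_j)|\le2^{-n-1}\quad(j<n).$$
Interchanging $\Lambda_n$ and $\Lambda_n'$ replaces $L_\sigma$ by a unitary conjugate of $-L_\sigma$, and so reverses the sign of $g_n$. Hence we can arrange that $(-1)^ng(S_n)\ge1/4$. By \eqref{abel} the series diverges.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
It suffices to treat $\beta=b=1-\rho^2$. Indeed, adding a common diagonal summand to $D$ and $D'$ raises $\beta$ as required and changes neither $\rho$ nor the $c_k$. The pairs of Lemma \ref{hump} are unitarily equivalent, and $PuP$ is invertible as soon as $\|P-P'\|<1$.

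{\it The case $\rho<1$.} Let $l=\sqrt b$, and let $f,f'$ be reflections of $\real^2$ with $\|f-f'\|=2\rho$. For $0<\alpha<1-l$ put
$$\Lambda=f\oplus(f+\alpha),\qquad\Lambda'=(f'+\alpha)\oplus f,\qquad\sigma=\rho .$$

The matrix $f-f'$ has eigenvalues $\pm2\rho$, so $L_\rho(f,f')^2$ has eigenvalues $1+\rho^2\pm2\rho^2$, each twice. The rotation $j$ through $\pi/2$ anticommutes with $f$ and $f'$, so $j\oplus(-j)$ anticommutes with $L_\rho(f,f')$. Thus $L_\rho(f,f')$ has the simple eigenvalues $\pm l$ and $\pm\sqrt{1+3\rho^2}$.

Passing to $L_\rho(f,f'+\alpha)$ subtracts $0\oplus\alpha$, so no eigenvalue increases. The eigenvector for $l$ has non-zero second component, so this eigenvalue decreases by at least some $\delta\in(0,l)$. Since $G$ is odd and increasing,
$$-\tr G\big(aL_\rho(f,f'+\alpha)\big)\ge G(al)-G(al-a\delta)\ge\frac{a\delta}{\sqrt\pi}\,e^{-ba^2}.$$
The other summand $L_\rho(f+\alpha,f)$ is within $\alpha$ of a matrix with eigenvalues $\pm\sqrt{1+\rho^2}$, each twice. It contributes $O(e^{-(1-\alpha)^2a^2})=o(e^{-ba^2})$. This proves \eqref{big}.

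We apply Lemma \ref{hump} with $\alpha=\alpha_n\to0$. Since $d_s(f,f')=2\rho s/(1+s^2)$ and $d_s(f,f+\alpha)\le\alpha$, we have
$$\Big|d_s(\Lambda_n,\Lambda_n')-\frac{2\rho s}{1+s^2}\Big|\le\alpha_n .$$
Now $d_s(D,D')=\sup_nd_{s/a_n}(\Lambda_n,\Lambda_n')$, and each term tends to $0$ as $s\to\infty$. It follows that $\limsup_s d_s(D,D')=\rho$. Finally $\|P-P'\|=\rho<1$.

{\it The case $\rho=1$.} Here $b=0$. For $y\ge1$ let $Y=\operatorname{diag}(1,-y)$ and $Z=\operatorname{diag}(y,-1)$. Let $Z_\theta$ be the conjugate of $Z$ by the rotation through $\theta=2^{-n}$. Put
$$\Lambda_n=Y\oplus Z,\qquad\Lambda_n'=Z_\theta\oplus Y,\qquad\sigma_n=\sqrt y .$$
Then
$$\det L_{\sqrt y}(Y,Z_\theta)=\det(YZ_\theta+y)=y\big(4y-(1+y)^2\sin^2\theta\big),$$
and we choose $y=y_n$ so large that this is negative. The $4\times4$ matrix $L_{\sqrt y}(Y,Z_\theta)$ then has signature $\pm2$. The matrix $L_{\sqrt y}(Z,Y)$ is a direct sum of two $2\times2$ matrices with negative determinant, so it has signature $0$. Hence the trace in \eqref{big} tends to $\pm1$, and Lemma \ref{hump} applies.

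The $n$th block of $L_s(D,D')$ is invertible with signature $0$ for $s<a_n$, and has non-zero signature at $s=S_n$. It is therefore singular for some $s\ge a_n$, and there $d_s(D,D')=1$ by Lemma \ref{gap}. So $\rho=1$. The $n$th block of $P-P'$ has norm $\sin2^{-n}$, and $M_n=1$. Thus $P-P'$ is trace-class and has norm less than $1$. Since $a_n\ge2^n$, the operator $D$ is $p$-summable for every $p>0$.
\end{proof}

\appendix

\section{\bf TRACE-NORM ESTIMATES}

Let $H\ge0$ be self-adjoint and affiliated with $\cn$. Let $X$ be a symmetric form on $\dom H^{1/2}$ such that, for every $r>0$,
$$Y_r=(H+r^2)^{-1/2}X(H+r^2)^{-1/2}\in\cn,\qquad d_r:=r\|Y_r\|\le1 .$$
Let $\mathcal C_r$ consist of the two rays $r^2+te^{\pm3\pi i/4}$, $t\ge0$, oriented upwards. On $\mathcal C_r$ we have $\|(H+r^2)(H+w)^{-1}\|\le\sqrt2$. Define
$$T_n=T_n(X)=\frac1{2\pi i}\int_{\mathcal C_r}e^w\big((H+w)^{-1}X\big)^n(H+w)^{-1}dw ,$$
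where $X$ stands for $(H+r^2)^{1/2}Y_r(H+r^2)^{1/2}$. The integrand has norm at most
\begin{equation}\label{int}
\sqrt2\,r^{-2}|e^w|\big(\sqrt2/r\big)^n .
\end{equation}
So $T_n\in\cn$, and it is independent of $r$ by Cauchy's theorem.

\begin{lemma}\label{duh}
For real $z$ the form sum $H-zX$ satisfies $e^{-(H-zX)}=\sum_nz^nT_n$ in operator norm. If $X$ is bounded, this holds for complex $z$ as well, and
$$T_n=\int_{\Delta_n}e^{-t_0H}Xe^{-t_1H}\cdots Xe^{-t_nH}dt .$$
\end{lemma}

\begin{proof}[\bf Proof]
Take $r>2|z|$. Then $H-zX$ is self-adjoint and bounded below by $-r^2/2$, so
$$e^{-(H-zX)}=\frac1{2\pi i}\int_{\mathcal C_r}e^w(H-zX+w)^{-1}dw.$$
By \eqref{int}, the Neumann series of the resolvent may be integrated term by term. For bounded $X$, compare coefficients with the Duhamel series.
\end{proof}

\begin{prop}\label{est}
Let $0<b<1$ and $\tau(e^{-bH})<\infty$. For $n\ge1$ and $r>0$,
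$$\|T_n\|_1\le\tau(e^{-bH})\,e^{(1-b)r^2}\Big(\frac{d_r}{(1-b)r}\Big)^n .$$
In particular $\sum z^nT_n$ converges in trace norm, uniformly for bounded $z$.
\end{prop}

\begin{proof}[\bf Proof]
We may assume that $X\ne0$. The projection $E=1_{[0,R]}(H)$ has finite trace, and $X_R=EXE$ is bounded. For $A$ in the algebra $E\cn E$, the Lie product formula and H\"older's inequality give
$$\|e^{-A}\|_1\le\limsup_{m\to\infty}\big\|e^{-(\re A)/m}\big\|_m^m=\tau(e^{-\re A}).$$
Take $A=HE-zX_R$ with $|z|=(1-b)r/d_r$. Then $\re A\ge(bH-(1-b)r^2)E$, and so
$$\|e^{-A}\|_1\le e^{(1-b)r^2}\tau(e^{-bH}).$$
Cauchy's estimate on this circle gives the stated bound for $T_n(X_R)$.

As $R\to\infty$, the operators $EY_rE$ are bounded and converge strongly to $Y_r$. By \eqref{int} and dominated convergence, the $T_n(X_R)$ are bounded and converge strongly to $T_n(X)$. The bound passes to the limit by \eqref{dual}. The last assertion follows on taking $r$ large.
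\end{proof}

\end{document}
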